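\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}{Lemma}
\newtheorem{Conjecture}{Conjecture}

\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbN}{\mathbb N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cI}{\mathcal I}
\newcommand{\z}{\zeta}
\newcommand{\e}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title{How much does the spread of activated random walkers fluctuate?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Release $n$ activated random walkers from the origin of $\bbZ$. We prove that the endpoints of the interval they visit lie within $n^{1/2+o(1)}$ of $\pm n/(2\z_c)$, and that the exponent $1/2$ is optimal. After a short average in $n$, the fluctuations of the endpoints converge to an explicit Gaussian process. For every sleep rate this process is the one for Internal DLA, multiplied by $1/\z_c$.
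\end{abstract}

\maketitle

\section{Two experiments, two theorems, and one conjecture}

In Activated Random Walk on $\bbZ$, each particle is either active or asleep. An active particle jumps at rate $1$ to a uniformly chosen neighbour. If it has a site to itself, it also falls asleep at rate $\lambda\in(0,\infty)$. A sleeper wakes up when another particle lands on it. There is a critical density $\z_c=\z_c(\lambda)$ below which an ergodic configuration of active particles fixates, and above which it does not \cite{RS,RSZ}. See \cite{Rolla} for a survey.

\medskip
\textbf{Experiment 1.} Put $n$ active particles at the origin and wait until all of them sleep. The visited sites form an interval $A_n=[-a_n,b_n]$. Where are its endpoints?
\medskip

Levine and Silvestri \cite{LS} bounded $A_n$ in terms of two auxiliary densities, and conjectured a law of large numbers. Hoffman, Johnson and Junge \cite{HJJ} proved it: the sleepers span an interval of length $(1+o(1))n/\z_c$ in probability. Forien \cite{Forien} gave another approach to the equality of the stationary and critical densities. Later work concerns the local density of the aggregate \cite{HRS} and the regularity of the stationary state \cite{JJM}. We know of no published result identifying the size of the error in this law of large numbers, or its distribution.

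\medskip
\textbf{Experiment 2.} Add the particles one at a time, stabilizing after each, and record the endpoints as $n$ grows. What process describes their fluctuations?
\medskip

For $\lambda=\infty$ the model is Internal DLA. The pair $(a_n,b_n)$ is then an urn process, and $b_n$ is asymptotically Gaussian with variance $n/12$ \cite{DF,LBG}. For finite $\lambda$ the endpoints do not form a Markov chain, and a single new particle can rearrange the whole aggregate. The centre of mass of the sleepers is still easy to follow, but the endpoints also depend on how the sleepers are distributed between them.

We show that this second source of randomness has size at most $n^{1/2+o(1)}$, and that it forgets its past after $n^{1/2+o(1)}$ further particles. A short average in $n$ therefore removes it, and a Gaussian process remains.

\section{Main results}

Fix $\lambda\in(0,\infty)$. All the aggregates are built from the same stacks of instructions. Let $\eta_n:\bbZ\to\{0,1\}$ be the indicator of the sleepers in the aggregate of $n$ particles, and put
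\[ \ell_n=\frac{n}{2\z_c},\qquad M_n=\sum_x x\,\eta_n(x). \]
An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $O(n^{-p})$ for every $p$.

\begin{Theorem}\label{th:shape}
For every $\e>0$, w.o.p.
\[ |a_n-\ell_n|\le n^{1/2+\e},\qquad |b_n-\ell_n|\le n^{1/2+\e}, \]
and every interval $I\subset\bbZ$ satisfies
\[ \Big|\sum_{x\in I}\eta_n(x)-\z_c\,\#\big(I\cap[-\ell_n,\ell_n]\big)\Big|\le n^{1/2+\e}. \]
\end{Theorem}

Now fix any $\theta\in(1/2,1)$. Let $\bar a_n$ and $\bar b_n$ be the averages of $a_t$ and $b_t$ over the integers $n<t\le n+\lceil n^\theta\rceil$.

\begin{Theorem}\label{th:clt}
There are $c>0$ and deterministic numbers $\beta_n$ such that w.o.p.
\begin{equation}\label{strong}
\Big|\bar b_n-\beta_n-\frac{M_n}{n}\Big|+\Big|\bar a_n-\beta_n+\frac{M_n}{n}\Big|\le n^{1/2-c}.
\end{equation}
Moreover, in law for the topology of uniform convergence on compact subsets of $(0,\infty)$,
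\[ \frac{1}{\sqrt n}\Big(\bar b_{\fl{nt}}-\beta_{\fl{nt}},\ \bar a_{\fl{nt}}-\beta_{\fl{nt}}\Big)\Longrightarrow\big(Y(t),-Y(t)\big),\qquad Y(t)=\frac{B(t^3)}{2\sqrt3\,\z_c\,t}, \]
where $B$ is a standard Brownian motion.
\end{Theorem}

So on the scale $\sqrt n$ the averaged interval moves rigidly. Its length is deterministic, and its midpoint $(\bar b_n-\bar a_n)/2$ is asymptotically a centred Gaussian of variance $n/(12\z_c^2)$. The sleep rate enters the limit only through $\z_c$.

\begin{Corollary}\label{cor}
Almost surely
\[ \limsup_{n\to\infty}\frac{b_n-a_n}{2\sqrt{n\log\log n}}\ge\frac{1}{\sqrt6\,\z_c}. \]
In particular, the exponent $1/2$ in Theorem~\ref{th:shape} cannot be lowered.
\end{Corollary}

We expect the average to be unnecessary, but we do not prove this.

\begin{Conjecture}\label{conj}
The convergence in Theorem~\ref{th:clt} holds with $a_n,b_n,\ell_n$ in place of $\bar a_n,\bar b_n,\beta_n$.
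\end{Conjecture}

Several ingredients come from earlier work. The paths of Section~\ref{s.defs} are a variant of the layer percolation of \cite{HJJ}, where the translation invariance and superadditivity used below originate. Martingale concentration followed by a doubling argument for the mean is a method from first passage percolation \cite{Kesten,Alexander}. Waking a sleeper early when it will be visited anyway is a device used in \cite{LL,HJJM}. The model for Theorem~\ref{th:clt} is the theorem of Jerison, Levine and Sheffield \cite{JLS} on averaged fluctuations of Internal DLA. The new steps are a steering construction (Lemma~\ref{le:steer}) and a comparison between aggregates with different histories (Lemma~\ref{le:move}).

\subsection{Organization of the paper}
Section~\ref{s.defs} encodes odometers as paths. Section~\ref{s.best} estimates the number of sleepers that a path can collect. Theorem~\ref{th:shape} is deduced in Section~\ref{s.shape}, and Theorem~\ref{th:clt} in Section~\ref{s.clt}. Two martingale estimates are proved in Appendix~\ref{app}.

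\section{Precise definitions; Least action; Paths and flows}\label{s.defs}

Every site carries an independent stack of i.i.d.\ instructions. Each instruction is \emph{sleep} with probability $q=\lambda/(1+\lambda)$, and otherwise is a jump to the left or right with equal probabilities. Firing a site that holds an active particle executes the next instruction there. We use the Abelian and Strong Markov properties in the form given in \cite[Section 3]{LS}. The first says that stabilization does not depend on the order of firings. The second says that when the stacks are read adaptively up to a finite stopping time, the unread instructions have the original law and are independent of those read.

\subsection{Least action}
Let $L_x(j)$ and $R_x(j)$ count the left and right jumps among the first $j$ jump instructions at $x$. Define the \emph{mark} $\xi_x(j)$ to be $1$ if the instruction just after the $j$th jump is a sleep, and $0$ otherwise. For $j=0$ this refers to the first instruction. The marks are i.i.d.\ Bernoulli$(q)$ and independent of the directions of the jumps.

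For a finite configuration $\sigma$ of active particles and a finitely supported $v:\bbZ\to\bbN=\{0,1,\dots\}$, put
\[ \sigma^v(x)=\sigma(x)+R_{x-1}(v(x-1))+L_{x+1}(v(x+1))-v(x). \]
Call $v$ \emph{stabilizing} if $\sigma^v(x)\le\xi_x(v(x))$ for all $x$.

\begin{Lemma}[Least Action]\label{le:LAP}
Let $u(x)$ be the number of jumps from $x$ during the stabilization of $\sigma$. Then $u$ is the smallest stabilizing function, and $\sigma^u$ is the indicator of the sleepers. The same holds in an interval with killing on exit, with $v=0$ outside and the inequalities imposed only inside.
\end{Lemma}

\begin{proof}
The number of particles at $x$ decreases only through jumps from $x$. So after $j$ jumps from $x$, another one occurs exactly when that number comes to exceed $\xi_x(j)$. Thus $u$ is stabilizing. If $v$ is stabilizing, consider the first jump that would take the count of jumps at some $x$ above $v(x)$. Just before it, $x$ holds at most $\sigma^v(x)\le\xi_x(v(x))$ particles, so this jump does not occur.
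\end{proof}

The same minimality argument applies if the marks at $x$ are replaced by a fixed capacity $\tau(x)\ge0$, so that $x$ emits a particle whenever it holds more than $\tau(x)$.

\subsection{Paths}
Let $\gamma_x(k)$ be the number of right jumps at $x$ between the $k$th and $(k+1)$st left jumps. These variables are i.i.d.\ geometric with mean $1$. Extend them by independent copies to $k<0$, and define $\phi_x:\bbZ\to\bbZ$ by $\phi_x(0)=0$ and $\phi_x(k+1)-\phi_x(k)=\gamma_x(k)$. The \emph{staircase} at $x$ is
\[ \Gamma_x=\{(k,r)\in\bbZ^2:\ \phi_x(k)\le r\le\phi_x(k+1)\}. \]
Its points with $k\ge0$ are exactly the points $(L_x(j),R_x(j))$, and they carry the marks $\xi_x(j)$. Give the other points independent Bernoulli$(q)$ marks. We call $k$ the \emph{left count} of the point $(k,r)$.

A \emph{state} is a pair $(r,g)\in\bbZ^2$, consisting of a \emph{height} and a \emph{slope}. A \emph{path} across the sites $x+1,\dots,x+y$ is a sequence of states $(r_i,g_i)_{0\le i\le y}$ such that, for $1\le i\le y$,
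\begin{equation}\label{path}
P_i:=(r_{i-1}+g_{i-1},\,r_i)\in\Gamma_{x+i},\qquad g_i\le g_{i-1}+\xi_{x+i}(P_i).
\end{equation}
It starts \emph{from} $(r,g)$ if $r_0=r$ and $g_0\le g$. Thus a path may discard slope at any time.

To relate this to Lemma~\ref{le:LAP}, take $v\ge0$ and set
\[ r_i=R_{x+i}(v(x+i)),\qquad r_i+g_i=L_{x+i+1}(v(x+i+1)). \]
Then
\begin{equation}\label{dict}
\sigma^v(x+i)=\sigma(x+i)+g_i-g_{i-1}.
\end{equation}
So where $\sigma$ vanishes, a stabilizing function gives a path, and a path with nonnegative left counts gives a stabilizing function. Along the path of the true odometer, the slope increases by one at each sleeper.

For a nonempty set $\cR$ of states with slopes bounded above, let $V_{x,y}(\cR)$ be the largest final slope of a path across $x+1,\dots,x+y$ that starts from a state of $\cR$. Put
\[ S_y(x;r,g)=V_{x,y}(\{(r,g)\})-g\in[0,y],\qquad S_y=S_y(0;0,0). \]
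A path attaining $S_y(x;r,g)$ is called \emph{optimal}.

\begin{Lemma}[Shear Invariance]\label{le:shear}
For deterministic $\cR$ and integers $a,b$, the variable $V_{x,y}(\cR+(a,b))$ has the law of $V_{x,y}(\cR)+b$.
\end{Lemma}

\begin{proof}
Set $\psi_0=a$ and $\psi_i=\phi_{x+i}(\psi_{i-1}+b)$. Given the staircases to the left of $x+i$, the marked staircase $\Gamma_{x+i}-(\psi_{i-1}+b,\psi_i)$ has the law of $\Gamma_{x+i}$. Subtracting $(\psi_i,b)$ from the $i$th state is a bijection from paths in the original staircases to paths in the translated ones.
\end{proof}

Hence every $S_y(x;r,g)$ has the law of $S_y$. Concatenating optimal paths shows that $\bbE S_y$ is superadditive, so we may define
\[ \z=\lim_{y\to\infty}\frac{\bbE S_y}{y}=\sup_y\frac{\bbE S_y}{y}\in[q,1]. \]
We prove everything with $\z$ in place of $\z_c$. Comparing Theorem~\ref{th:shape} with the law of large numbers of \cite{HJJ} then gives $\z=\z_c$. This is the only result of that paper that we use.

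\subsection{Flows}
Given a site $x$, an initial height $\psi_0$ and integer slopes $f_0,f_1,\dots$, define the \emph{flow}
\[ \psi_i=\phi_{x+i}(\psi_{i-1}+f_{i-1}). \]
Each $\phi_x$ is nondecreasing. So any sequence of states satisfying the first condition in \eqref{path} obeys
\begin{equation}\label{compare}
\begin{aligned}
r_0\ge\psi_0,\ \ g_i\ge f_i\ \text{ for } i<y&\quad\Longrightarrow\quad r_y\ge\psi_y,\\
r_0\le\psi_0,\ \ g_i< f_i\ \text{ for } i<y&\quad\Longrightarrow\quad r_y\le\psi_y.
\end{aligned}
\end{equation}

\begin{Lemma}\label{le:flow}
Let $\psi,\psi'$ be flows from the same site, with deterministic initial heights and slopes. Suppose $|\psi'_0-\psi_0|\le D$ and $|f'_i-f_i|\le F$ for all $i$, where $F\ge1$. For every $\e>0$, w.o.p.\ as $L\to\infty$ and uniformly in these data,
\[ \Big|(\psi'_i-\psi_i)-(\psi'_0-\psi_0)-\sum_{j<i}(f'_j-f_j)\Big|\le L^\e\sqrt{i(D+iF)}\qquad\text{for all }i\le L. \]
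\end{Lemma}

The proof is in Appendix~\ref{app}. The zero function is a flow with zero slopes, so the lemma also estimates a single flow.

\subsection{Notation}
Positive constants $c,C$, and those implicit in $O(\cdot)$, may depend on $\lambda,\theta,\e$. The main parameter ($n$ or $L$) is always taken large. Polynomially many events that each hold w.o.p., uniformly, hold together w.o.p. We use Burkholder's inequality in the form $\|\sum_j d_j\|_p^2\le C_p\sum_j\|d_j\|_p^2$, for martingale differences $d_j$ and $p\ge2$.

\section{The best path}\label{s.best}

\begin{Proposition}\label{pr:best}
For every $\e>0$, w.o.p.\ $|S_L-\z L|\le L^{1/2+\e}$.
\end{Proposition}

\textbf{Overview of the proof.} Say that $H(\alpha)$ holds if, for every $\e>0$, w.o.p.\ $|S_L-\z L|\le L^{\alpha+\e}$. Since $0\le S_L\le L$, we have $H(1)$. We show that for $1/2<\alpha\le1$,
\begin{equation}\label{boot}
H(\alpha)\ \Longrightarrow\ H(\alpha'),\qquad \alpha'=\frac32-\frac{2}{1+2\alpha}.
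\end{equation}
The $j$th iterate of $1$ is $\frac12+\frac1{j+2}$, so this proves the proposition. The idea is to reveal the staircases block by block. By $H(\alpha)$, the set of states reachable across a block is squeezed between two translates of a deterministic set. By Lemma~\ref{le:shear}, translation has an exactly known effect on the future.

\subsection*{Good blocks}
Assume $H(\alpha)$, fix a small $\e>0$, and put
\[ \kappa=\frac2{1+2\alpha},\qquad s=\lceil L^{\kappa\alpha+\e}\rceil,\qquad h=\lceil L^{\kappa\alpha+2\e}\rceil. \]
Note that $\kappa\alpha=1-\kappa/2\le2/3$. Divide $\{1,\dots,L\}$ into $K=\lceil L^{1-\kappa}\rceil$ blocks whose lengths differ by at most one. Call a block \emph{good} if it has the following two properties.
\begin{enumerate}
\item[(i)] For every subinterval $\{x+1,\dots,x+y\}$ of the block and all $|r|,|g|\le L^3$, we have $|S_y(x;r,g)-\z y|\le s$.
\item[(ii)] The estimate of Lemma~\ref{le:flow}, with exponent $\e/4$, holds for all pairs of the following flows inside the block. Their initial heights are at most $L^3$ in modulus. Their slope sequences consist of at most two pieces, each of the form $f$ or $f+\fl{\z(i-i_0)}$, with integers $|f|\le L^2$ and $0\le i_0\le L$.
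\end{enumerate}
Property (i) is trivial for $y\le s$, and follows from $H(\alpha)$ for $y>s$. So a block is good w.o.p., and this event depends only on its own staircases.

All paths considered below start at height $O(L^2)$ and have slopes $O(L)$. By \eqref{compare} and (ii) their heights remain $O(L^2)$, so (i) applies at each of their states. It gives
\begin{equation}\label{nogain}
g_j-g_i\le\z(j-i)+s\qquad(i\le j).
\end{equation}
An optimal path of length $m$ from $(r,g)$ has slopes within $m$ of $g$, and ends with slope at least $g+\z m-s$. By \eqref{nogain} it satisfies
\begin{equation}\label{opt}
g+\z i-2s\le g_i\le g+\z i+s\qquad(0\le i\le m).
\end{equation}

\subsection*{Steering}
We need paths that gain nearly the optimal slope and also end at a prescribed place. Let $\Phi_{x,y}(r,g)=\psi_y+f_y$, where $\psi$ is the flow from site $x$ and height $r$ with slopes $f_i=g+\fl{\z i}$. This is nondecreasing in $r$ and strictly increasing in $g$. The \emph{aim} from $r$ to a target $k\in\bbZ$ is the least $g$ with $\Phi_{x,y}(r,g)\ge k$.

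\begin{Lemma}\label{le:steer}
Let $x+1,\dots,x+y$ lie in a good block. Suppose $r=O(L^2)$, and the aim $g$ from $r$ to $k$ is $O(L)$. Then there is a path from $(r,g+\fl{h/4})$ with
\[ r_y+g_y=k,\qquad g_y\ge g+\z y-h/4. \]
\end{Lemma}

\begin{proof}
Let $\nu(0)=0$ and $\nu(y)=\nu(\fl{y/2})+1$. We work in stages, each covering half of the remaining sites. At the start of a stage, write $x,y,r,g$ for the current site, remaining length, height and aim. We maintain the condition that the current slope is at least $g+d$, where $d=3s\nu(y)$. This holds initially.

If $y\ge1$, follow an optimal path from $(r,g+d)$ for $m=\lceil y/2\rceil$ steps. By \eqref{opt},
\[ g+\fl{\z i}\le g_i<g+\fl{\z i}+2d\qquad(0\le i\le m). \]
We claim that the new aim $g'$ satisfies
\begin{equation}\label{aim}
g+\fl{\z m}-5d<g'\le g+\fl{\z m}+1.
\end{equation}
By \eqref{compare}, $r_m$ is at least the height of the flow defining $\Phi_{x,y}(r,g)$. Since $\fl{\z m}+1+\fl{\z i}\ge\fl{\z(m+i)}$, the upper bound follows.

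For the lower bound, consider the flow $\psi'$ from $r$ with slopes
\[ f'_i=\begin{cases}g+\fl{\z i}+2d,&i<m,\\ g+\fl{\z m}-5d+\fl{\z(i-m)},&m\le i\le y.\end{cases} \]
By \eqref{compare}, $\Phi_{x+m,y-m}(r_m,g+\fl{\z m}-5d)\le\psi'_y+f'_y$. Compare $\psi'$ with the flow defining $\Phi_{x,y}(r,g-1)$. The differences of their slopes, summed over $0\le i\le y$, total at most
\[ m(2d+1)-(y-m+1)(5d-1)\le-dy. \]
The error in (ii) is at most $L^{\e/4}y\sqrt{6d}<dy$. Hence $\psi'_y+f'_y\le\Phi_{x,y}(r,g-1)<k$, which proves \eqref{aim}.

By \eqref{opt} and \eqref{aim}, $g_m\ge g'+d-2s-1\ge g'+3s\nu(y-m)$. So the condition is maintained. When no sites remain, the aim is $k-r$, and we lower the slope to this value. There are $O(\log L)$ stages. By \eqref{aim}, the final aim exceeds the initial one by $\z$ times the total length, up to an error $O(s\log^2L)=o(h)$.
\end{proof}

\subsection*{Crossing a block}
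Fix a block $\{x+1,\dots,x+y\}$. For a state $(r,g)$ and $t\in\mathbb R$, define the deterministic set
\[ \cI_t(r,g)=\big\{(r^*,g^*)\in\bbZ^2:\ g^\circ\le g+t,\ \ g^*\le g^\circ+\z y+t\big\},\qquad g^\circ=\frac{r^*-r}{y}-\frac{\z y}{2}. \]
Observe that
\begin{equation}\label{translate}
\cI_h(r,g)-(2hy,4h)=\cI_{-h}(r,g).
\end{equation}

\begin{Lemma}\label{le:block}
Suppose the block is good, $|r|\le3L^2$, $|g|\le L$ and $g^*\ge-2L$. If $(r^*,g^*)\in\cI_{-h}(r,g)$, then some path across the block from $(r,g)$ ends at $(r^*,g^*)$. If such a path exists, then $(r^*,g^*)\in\cI_h(r,g)$.
\end{Lemma}

\begin{proof}
Consider a flow from $r$ with slopes $f+\fl{\z i}$, where $f=O(L)$. Compare it with the zero flow. The error in (ii) is $O(L^{1+\e/4}\sqrt y)=O(ys)$, by the choice of $\kappa$. So both $\psi_y$ and $\Phi_{x,y-1}(r,f)$ equal
\begin{equation}\label{linear}
r+yf+\z y^2/2+O(ys).
\end{equation}

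Suppose a path ends at $(r^*,g^*)$. Its slopes lie in $[-3L,2L]$, and \eqref{nogain} gives
\[ g^*-\z y+\z i-s\le g_i\le g+\z i+s. \]
By \eqref{compare} and \eqref{linear}, $g^*-\z y-O(s)\le g^\circ\le g+O(s)$. This proves the second assertion.

Now suppose $(r^*,g^*)\in\cI_{-h}(r,g)$, so that $g^\circ=O(L)$ and $r^*=O(L^2)$. Choose $k$ with $(k,r^*)\in\Gamma_{x+y}$. Property (ii) for flows of one step gives $k=r^*+O(L^{1+\e/4})$. By \eqref{linear}, the aim from $r$ to $k$ across the first $y-1$ sites is $g^\circ+O(s)\le g-h/2$. Lemma~\ref{le:steer} gives a path from $(r,g)$ across these sites with $r_{y-1}+g_{y-1}=k$ and $g_{y-1}\ge g^\circ+\z y-h\ge g^*$. One more step reaches $(r^*,g^*)$.
\end{proof}

\subsection*{Closing the iteration}
Let $\cR_j$ be the set of states of slope at least $-L$ that are reachable from $(0,0)$ at the end of block $j$. Paths to these states have slopes in $[-2L,L]$. By \eqref{compare} and Lemma~\ref{le:flow}, w.o.p.\ all their heights are at most $3L^2$ in modulus.

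Let $\Theta_j$ be the conditional expectation of $S_L$ given the first $j$ blocks. For deterministic $\cR$, let $v_j(\cR)$ be the expectation of $V(\cR)$ across the sites after block $j$. An optimal path for $S_L$ never has slope below $-L$, so $\Theta_j=v_j(\cR_j)$.

Let $U$ consist of the states of slope at least $-L$ in $\bigcup_{p\in\cR_{j-1}}\cI_h(p)$, where $\cI_h$ refers to block $j$. This set is determined by the first $j-1$ blocks. Suppose the height bound holds on $\cR_{j-1}$ and block $j$ is good. By Lemma~\ref{le:block} and \eqref{translate}, $\cR_j\subset U$, and every state of $U-(2hy,4h)$ is reachable. Lemma~\ref{le:shear} then gives
\[ v_j(U)-4h\le\Theta_j\le v_j(U). \]
Block $j$ is independent of the earlier blocks and is good w.o.p. Since $0\le\Theta_j\le L$, it follows that $|\Theta_j-\Theta_{j-1}|\le5h$ w.o.p. Burkholder's inequality yields $\|S_L-\bbE S_L\|_p\le C_ph\sqrt K$ for every $p$. As $\kappa\alpha+(1-\kappa)/2=\alpha'$, we obtain
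\begin{equation}\label{conc}
|S_L-\bbE S_L|\le L^{\alpha'+3\e}\qquad\text{w.o.p.}
\end{equation}

It remains to locate the mean. Split an optimal path for $S_{2L}$ at its midpoint. W.o.p.\ its state there satisfies $|r|,|g|\le L^3$, so
\[ S_{2L}\le S_L+\max_{|r|,|g|\le L^3}S_L(L;r,g). \]
By \eqref{conc} and a union bound, $\bbE S_{2L}\le2\bbE S_L+L^{\alpha'+4\e}$. Apply this to $L,2L,4L,\dots$ and use $\alpha'+4\e<1$ to get
\[ \z L-CL^{\alpha'+4\e}\le\bbE S_L\le\z L. \]
Together with \eqref{conc}, this proves \eqref{boot} and Proposition~\ref{pr:best}. \qed

\section{The outer and inner bounds}\label{s.shape}

We now prove Theorem~\ref{th:shape}. Fix a small $\e>0$, and set
\[ s=n^{1/2+\e/2},\qquad g_*=\lceil n^{1/2+\e}\rceil,\qquad m=\lceil n/(2\z)\rceil,\qquad w=\lceil2g_*/q\rceil. \]
Let $J=[-m-w,m+w]$. By Proposition~\ref{pr:best}, w.o.p.\ $|S_y(x;r,g)-\z y|\le s$ for all subintervals of $J$ and all $|r|,|g|\le n^3$. The paths below have slopes $O(n)$, and hence w.o.p.\ heights $O(n^2)$. So they obey \eqref{nogain}, and the optimal ones obey \eqref{opt}.

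\subsection*{The outer bound}
Build a sequence of states across $J$, starting at $(0,0)$, as follows.
\begin{enumerate}
\item On the first $w$ sites, use the lowest staircase point with the required left count, and add its mark to the slope. Heights and slopes stay nonnegative. The marks encountered are i.i.d.\ Bernoulli$(q)$, so w.o.p.\ the slope reaches $g_*$. At the end, lower it to $g_*$.
\item Follow an optimal path across $-m,\dots,-1$.
\item At the origin, use the lowest staircase point with the required left count, and decrease the slope by $n$.
\item Follow an optimal path across $1,\dots,m+w$.
\end{enumerate}
Number the states from the start of the second phase. Then $r_0\ge0$, and by \eqref{opt},
\[ g_i\ge f_i:=\fl{g_*-5s+\z i}-n\mathbf 1_{\{i>m\}}. \]
We have $n\le2\z m$, and $i^2/2-2m(i-m)=(i-2m)^2/2\ge0$. Hence
\[ \sum_{j\le i}f_j\ge g_*(i+1)/2. \]
Let $\psi$ be the flow from height $0$ with these slopes. By Lemma~\ref{le:flow}, w.o.p.\ $\psi_i+f_i$ differs from this sum by $O(i\,n^{1/2+\e/2})$, so it is nonnegative. By \eqref{compare}, all the left counts $r_i+g_i$ are nonnegative.

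Our staircase points therefore define a function $v:J\to\bbN$. By \eqref{dict}, it is stabilizing for $n\delta_0$ in $J$ with killing: omitting the nonnegative inflow at the right end only helps. It has no left jump at the left end of $J$. By Lemma~\ref{le:LAP}, no particle is killed on the left. By symmetry, w.o.p.\ none is killed on the right either. Thus $A_n\subset J$ w.o.p.

\subsection*{The inner bound}
On either side of the origin, the true odometer gives a path with slopes in $[-n,n]$. Its slope increases by $\eta_n(x)$ at $x$. So \eqref{nogain} gives
\[ \sum_{x\in I}\eta_n(x)\le\z\,\#I+2s+1\qquad\text{for every interval }I\subset J. \]
There are $n=\z\,\#J-O(g_*)$ sleepers in $J$. Applying the last bound to the two components of $J\setminus I$, we find that $I$ contains at least $\z\,\#I-O(g_*)$ sleepers. In particular, there are sleepers within $O(g_*)$ of both ends of $J$. Since $\e$ is arbitrary, Theorem~\ref{th:shape} follows. \qed

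\section{The Gaussian limit}\label{s.clt}

\textbf{Overview of the proof.} We show that the conditional expectation of a future endpoint depends on the present aggregate essentially only through its centre of mass. To do so, we force one aggregate to fit inside a translate of a slightly larger, independent one. The rest of the fluctuation is then a sum of martingale differences, and it disappears on averaging.

Put $\theta_0=(2\theta+1)/4\in(1/2,\theta)$, take $\e>0$ small in terms of $\theta$, and set
\[ \Delta=n^{1/2+\e},\qquad w=\lceil n^{\theta_0}\rceil,\qquad W=\lceil n^\theta\rceil,\qquad k=\lceil n^\e\sqrt w\,\rceil. \]
Thus $k\ll\sqrt n\ll\Delta\ll w\ll W\ll n$, with a power of $n$ to spare in each inequality.

Call the aggregate at time $m\in[n/4,4n]$ \emph{regular} if it satisfies the conclusions of Theorem~\ref{th:shape} with error $\Delta$. Summation by parts then gives $M_m=O(n\Delta)$.

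For a finite configuration $\sigma$ of active particles, write $M(\sigma)=\sum_x x\sigma(x)$. Let $b(\sigma)$ be the rightmost site occupied at some time during its stabilization, including initially.

\subsection*{Step 1: Moving one aggregate into another}

\begin{Lemma}\label{le:move}
Let $n/3\le m\le2n$, $m'=m+w+k$ and $w\le j\le3w$. Let $\sigma_0$ and $\tau_0$ be deterministic configurations of regular aggregates at times $m$ and $m'$, with all particles made active. Let $z$ be an integer nearest to $(M(\sigma_0)-M(\tau_0))/(m'+j)$, and put
\[ \sigma=\sigma_0+(w+j)\delta_0,\qquad \tau=(\tau_0+j\delta_0)(\,\cdot-z). \]
Then the stabilizations of $\sigma$ and $\tau$ can be coupled so that $b(\sigma)\le b(\tau)$ w.o.p., uniformly in these data.
\end{Lemma}

\begin{proof}
The configuration $\tau$ has $k$ more particles than $\sigma$. Also $z=O(\Delta)$ and $M(\tau)-M(\sigma)=O(n)$. Let $[x_-,x_+]$ be the smallest interval containing the support of $\tau$. Then $x_\pm=\pm\ell_{m'}+O(\Delta)$, so this interval contains $[-\ell_m-\Delta,\ell_m+\Delta]$, and hence the support of $\sigma$.

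Starting from $\sigma$, ignore the marks, and let $x$ emit a particle whenever it holds more than $\tau(x)$. Kill particles that leave $[x_-,x_+]$. We claim that w.o.p.\ none is killed. By symmetry it is enough to treat the left end.

For $x_-\le x\le x_++1$, put
\[ f(x)=\sum_{y<x}(\tau-\sigma)(y),\qquad H(x)=\sum_{y\le x}f(y)=\sum_{y<x}(x-y)(\tau-\sigma)(y). \]
Regularity gives $f=O(w)$. Run the flow from height $0$ at site $x_--1$, with slopes $f(x_-),f(x_-+1),\dots$, and let $N(x)$ be its left count at $x$. Then $N(x_-)=0$, and by Lemma~\ref{le:flow}, w.o.p.
\begin{equation}\label{NH}
N(x)=H(x)+O\big(n^{\e/2}\sqrt w\,(x-x_-)\big).
\end{equation}
Suppose that $N\ge0$ throughout. By \eqref{dict}, the points $(N(x),\phi_x(N(x)))$ then define a function that respects the capacities $\tau$ and has no left jump at $x_-$. The claim follows by least action.

Let $x_0=\lceil-\ell_m-\Delta\rceil$. For $x\le x_0$ the slopes are nonnegative, so $N(x)\ge0$. For $x\ge x_0$, by \eqref{NH} and the choice of $k$, it suffices to prove
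\begin{equation}\label{Hlower}
H(x)\ge ck\,(x-x_-+1).
\end{equation}
For $y\le\min(0,z)$, regularity gives
\[ f(y)=\z(y+\ell_{m'})_+-\z(y+\ell_m)_++O(\Delta). \]
Since $\z(\ell_{m'}-\ell_m)=(w+k)/2$, we have $f\ge w/4$ on $[x_0-w/(8\z),\min(0,z)]$. Also $x_0-x_-=O(w)$. This proves \eqref{Hlower} for $x_0\le x\le\min(0,z)$, even with $w$ in place of $k$. It also gives $H\ge cwn$ between $0$ and $z$, because $f=O(w)$ and $z=O(\Delta)$.

For $x>\max(0,z)$, write
\[ H(x)=kx-M(\tau)+M(\sigma)+H^*(x),\qquad H^*(x)=\sum_{y>x}(y-x)(\tau-\sigma)(y). \]
The mirror image of the preceding argument shows that $H^*\ge0$, and that $H^*(x)\ge cwn$ when $x\le\ell_m/2$. For $x>\ell_m/2$ we have $kx\ge ckn$. In both cases $H(x)\ge ckn$. This proves \eqref{Hlower} and the claim.

Let $v$ count the jumps made in this procedure. When no particle is killed, $\sigma^v\le\tau$ on $\bbZ$. By the Strong Markov property, the unread jumps, together with the marks from index $v(x)$ on, form fresh stacks. Use them to stabilize $\tau$, with odometer $u$. Then $v+u$ is stabilizing for $\sigma$. Lemma~\ref{le:LAP} gives $b(\sigma)\le\max(x_+,b(\tau))=b(\tau)$.
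\end{proof}

\subsection*{Step 2: Forgetting the past}
Let $\cF_m$ be generated by the instructions read while stabilizing the first $m$ particles. Put
\[ \tilde b_t=\min(b_t,n^2),\qquad \beta(t)=\bbE\tilde b_t,\qquad \mu_m(t)=\bbE(\tilde b_t\mid\cF_m). \]
The function $\beta$ is nondecreasing. By Theorem~\ref{th:shape}, $\|\tilde b_t-\ell_t\|_p\le C_p\Delta$ for $n/4\le t\le4n$.

Let $E_m\in\cF_m$ be the event that the aggregate is regular at time $m$, and that the conditional probability of an irregular time in $[m,4n]$ is at most $n^{-10}$. By Markov's inequality, $E_m$ holds w.o.p. It is invariant under reflection, so $\bbE(M_m\mathbf 1_{E_m})=0$.

\begin{Lemma}\label{le:forget}
If $n/2\le m\le2n$ and $m+2w\le t\le m+3w$, then on $E_m$,
\[ \beta(t-k)-Ck\le\mu_m(t)-\frac{M_m}{m}\le\beta(t+k)+Ck. \]
\end{Lemma}

\begin{proof}
Given $\cF_m$, the unread stacks are fresh. Use them to define $b(\eta_m+j\delta_0)$, with all particles active. The true continuation differs only in that the first mark at each sleeper's site is raised to $1$. Lemma~\ref{le:LAP} therefore gives
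\begin{equation}\label{wake}
b_{m+j}\le\max\big(b_m,\,b(\eta_m+j\delta_0)\big).
\end{equation}
If $a_{m+j}>a_m$ and $b_{m+j}>b_m$, then every site of $A_m$ emits a particle after time $m$. The odometer of the true continuation is then stabilizing for the original marks too, so $b_{m+j}=b(\eta_m+j\delta_0)$. This happens whenever $j\ge w$ and both times are regular.

Take an independent copy of the process, denoted by primes. Let $n/3\le m\le2n$, $m'=m+w+k$ and $w\le j\le3w$. On $E_m\cap E'_{m'}$, apply Lemma~\ref{le:move} to $\sigma_0=\eta_m$ and $\tau_0=\eta'_{m'}$. Here $b_m\le x_+\le b(\tau)$, and
\[ z=\frac{M_m}{m}-\frac{M'_{m'}}{m'}+O\Big(1+\frac{\Delta w}{n}\Big)=\frac{M_m}{m}-\frac{M'_{m'}}{m'}+O(k). \]
Use \eqref{wake} for the first process, and the equality just proved for the second. The exceptional events and the truncation at $n^2$ contribute $O(1)$. We obtain
\begin{equation}\label{twocopies}
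\mu_m(m+w+j)-\frac{M_m}{m}\le\mu'_{m'}(m'+j)-\frac{M'_{m'}}{m'}+Ck.
\end{equation}
Take $j=t-m-w$, so that $m'+j=t+k$, and average over the primed copy conditioned on $E'_{m'}$. The right side becomes $\beta(t+k)+O(k)$, which is the upper bound.

For the lower bound, exchange the two copies in \eqref{twocopies}. Use the primed copy at time $m-w-k$ and the unprimed one at time $m$, with $j=t-m$, and average in the same way.
\end{proof}

\subsection*{Step 3: Averaging}
We need one fact about the centre of mass, which is proved in Appendix~\ref{app}.

\begin{Lemma}\label{le:mass}
Let $T_n$ be the total number of jumps made while stabilizing the first $n$ particles. There is a simple random walk $(X_i)$ such that $M_n=X_{T_n}$ for all $n$. For every $\e>0$, w.o.p.
\[ T_n=\frac{n^3}{12\z^2}+O(n^{5/2+\e}). \]
\end{Lemma}

\begin{proof}[Proof of Theorem~\ref{th:clt}]
Let $\beta_n$ be the average of $\beta(t)$ over $n<t\le n+W$. Put $m_i=n+(i-2)w$ for $i\ge0$, and divide this range of times into the groups
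\[ G_i=(m_i+2w,\,m_i+3w]\cap(n,n+W]. \]
For $t\in G_i$, write
\[ \tilde b_t-\beta(t)-\frac{M_n}{n}=\Big[\tilde b_t-\mu_{m_i}(t)\Big]+\Big[\mu_{m_i}(t)-\frac{M_{m_i}}{m_i}-\beta(t)\Big]+\Big[\frac{M_{m_i}}{m_i}-\frac{M_n}{n}\Big]. \]
We bound the average over $t$ of each bracket.

Let $D_i$ be the sum of the first bracket over $G_i$. It is $\cF_{m_{i+3}}$-measurable, has conditional mean zero given $\cF_{m_i}$, and satisfies $\|D_i\|_p\le C_pw\Delta$. Apply Burkholder's inequality to each residue class of $i$ modulo $3$. It follows that w.o.p.\ the first average is at most $n^\e\Delta\sqrt{w/W}$ in modulus.

By Lemma~\ref{le:forget}, w.o.p.\ the second average is at most, in modulus,
\[ Ck+\frac1W\sum_{n<t\le n+W}\big(\beta(t+k)-\beta(t-k)\big)\le Ck+\frac{2k}{W}\big(\beta(n+W+k)-\beta(n-k)\big)=O(k). \]

For the third, Lemma~\ref{le:mass} gives $|T_{m_i}-T_n|=O(n^2W)$ w.o.p. Also, w.o.p.\ $|X_i-X_{i'}|\le n^\e\sqrt{|i-i'|}$ for all $i,i'\le n^4$. So the third bracket is $O(n^\e\sqrt W+\Delta W/n)$.

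For small $\e$, all three bounds are $O(n^{1/2-c})$ with $c>0$. Since $\tilde b_t=b_t$ w.o.p., this proves the estimate for $\bar b_n$ in \eqref{strong}. Reflection gives the estimate for $\bar a_n$, with the same $\beta_n$.

By Borel--Cantelli, almost surely \eqref{strong} holds for all large $n$, and $T_n\sim n^3/(12\z^2)$. Donsker's theorem shows that $n^{-3/2}M_{\fl{nt}}$ converges in law, locally uniformly, to $B(t^3)/(2\sqrt3\,\z)$. Dividing by $t$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Almost surely $T_{n+1}/T_n\to1$, so the law of the iterated logarithm for $X$ holds along the times $T_n$. It gives
\[ \limsup_{n\to\infty}\frac{M_n/n}{\sqrt{n\log\log n}}=\frac1{\sqrt6\,\z}. \]
By \eqref{strong}, $(\bar b_n-\bar a_n)/2=M_n/n+o(\sqrt n)$. Finally, some $t\in(n,n+W]$ has $b_t-a_t\ge\bar b_n-\bar a_n$.
\end{proof}

\subsection{What is left open}
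The averaging window must be longer than the error in Theorem~\ref{th:shape}, because Lemma~\ref{le:move} needs $w\gg\Delta$. To remove it and obtain Conjecture~\ref{conj}, one would have to show that the fluctuations of the sleepers inside the aggregate are $o(\sqrt n)$. That is a form of the hyperuniformity conjectured in \cite{LS24}, and the iteration \eqref{boot} stops short of it. Our arguments also use the order of $\bbZ$ throughout, and say nothing about $\bbZ^d$ for $d\ge2$.

\appendix
\section{Martingale estimates}\label{app}

\subsection{Proof of Lemma~\ref{le:flow}}
Let $e_i$ be the expression inside the absolute value. Put $k=\psi_{i-1}+f_{i-1}$ and $k'=\psi'_{i-1}+f'_{i-1}$. Then
\[ e_i-e_{i-1}=\phi_{x+i}(k')-\phi_{x+i}(k)-(k'-k). \]
Given the earlier staircases, this is, up to sign, a sum of $|k'-k|$ independent centred geometric variables. So $e$ is a martingale. Since $|k'-k|\le D+iF+|e_{i-1}|$, for $p\ge2$ we have
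\[ \|e_i-e_{i-1}\|_p^2\le C_p\big(D+iF+\|e_{i-1}\|_p\big). \]
Let $N_i=\max_{j\le i}\|e_j\|_p$, which is finite by induction. Burkholder's inequality gives $N_i^2\le C_p\,i(D+iF+N_i)$. As $F\ge1$, it follows that $N_i\le C'_p\sqrt{i(D+iF)}$. Markov's inequality and a union bound over $i$ finish the proof. \qed

\subsection{Proof of Lemma~\ref{le:mass}}
Add the particles one at a time, and stabilize by always firing the leftmost unstable site. The directions of the successive jumps are i.i.d.\ signs. Let $X_i$ be the sum of the first $i$ of them. New particles enter at the origin, so $M_n=X_{T_n}$.

Let $Q_i$ be the sum of the squared positions of the particles after $i$ jumps. A jump from $x$ changes it by $1\pm2x$, so $Q_i-i$ is a martingale. Stop it when a particle first leaves $[-n/\z,n/\z]$. By Theorem~\ref{th:shape}, w.o.p.\ this does not happen by time $T_n$. Azuma's inequality then shows that w.o.p.
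\[ |Q_i-i|\le n^{1+\e}\sqrt i\qquad\text{for all }i\le\min(T_n,n^4). \]
For these $i$ we also have $Q_i\le n^3/\z^2$, which forces $T_n\le2n^3/\z^2$. Hence $T_n=Q_{T_n}+O(n^{5/2+\e})$. By Theorem~\ref{th:shape} and summation by parts,
\[ Q_{T_n}=\sum_xx^2\eta_n(x)=\frac{2\z\ell_n^3}{3}+O(n^{5/2+\e})=\frac{n^3}{12\z^2}+O(n^{5/2+\e}). \]
\qed

\end{document}
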